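\documentclass[preprint,amsmath,amssymb]{revtex4}

\begin{document}

\title{Exact Hidden Symmetries of Self-Dual Warped AdS$_3$ Black Holes in Topological Massive Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The hidden conformal symmetry of self-dual warped AdS$_3$ black holes is known for scalar waves of small angular momentum. We remove this approximation and determine all differential symmetry operators of the scalar wave equation, of any order, for every mass $m$ and every coupling $\nu\neq1$. They are generated by the Killing vectors unless $m^2=-(\nu^2+3)/4$ and $3(\nu^2-1)/4\nu^2$ is the square of a rational number. At these resonant couplings, which are dense in $\nu>1$, there are two more multiplets of generators, and we give them in closed form. After a mode-dependent normalization they generate an exact SL(2,R)$\times$SL(2,R) algebra, valid at all frequencies and angular momenta. For an infinite family of couplings it extends to SO(3,2). In contrast, no SL(2,R) of differential operators commutes with the SL(2,R) isometry. As applications, we generate the left tower of quasinormal modes at resonance and classify all conformal Killing tensors of spacelike warped AdS$_3$.
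\end{abstract}

\maketitle

\section{Introduction}

Topological massive gravity (TMG) \cite{DJT} has warped AdS$_3$ vacua with isometry SL(2,R)$\times$U(1), and black holes that are locally isometric to them \cite{MCL,ALPSS}. These black holes are conjectured to be dual to two dimensional conformal field theories, although their geometry shows only part of the conformal group. For the Kerr black hole, Castro, Maloney and Strominger \cite{CMS} proposed to look for the missing generators in the wave equation. Fareghbal \cite{Far} applied this idea to low energy waves on the spacelike stretched black hole.

The self-dual warped black hole was introduced by Chen and Ning \cite{CN}. Li, Li and Ren \cite{LLR} showed that its scalar wave operator reduces to the Casimir of SL(2,R)$_L\times$SL(2,R)$_R$ when the angular momentum $k$ is small, $3(\nu^2-1)k^2/(4\nu^2\alpha^2)\ll1$. Treatments of arbitrary $k$ use the exact SL(2,R)$\times$U(1) isometry, which organizes the quasinormal modes at each fixed $k$ for several spins \cite{CL,CGSZ}. Further SL(2,R) algebras emerge near the photon ring in the eikonal limit \cite{KLS,CHH}. To our knowledge, it has remained unknown whether the wave equation has any exact differential symmetry beyond the isometries.

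In this paper we answer this question at all orders in derivatives. Call the pair $(\nu,m)$ \emph{resonant} if
\begin{equation}\label{res}
m^2=-\frac{\nu^2+3}{4},\qquad \frac{3(\nu^2-1)}{4\nu^2}=r^2\quad\text{with $r>0$ rational}.
\end{equation}
We prove that for $\nu\neq1$ hidden symmetry operators exist if and only if $(\nu,m)$ is resonant, and we give a basis for all of them (Theorem 1). The simplest ones have order two and occur at $\nu^2=27/23$. We then use them to build an SL(2,R)$\times$SL(2,R) algebra that acts on the scalar modes with no restriction on $k$ or on the frequency (Theorem 2). The same analysis classifies the conformal Killing tensors (Theorem 3).

Several of our tools are known. We use Eastwood's notion of symmetry operator \cite{East}. The first order ladder operators below are those that change the mass in AdS$_3$ \cite{CHK,KK}, and their oscillator form is close to Schwinger's \cite{Sch}. Composing ladder operators at a rational frequency ratio is a standard construction for superintegrable systems \cite{MPW}. Rescaling them to obtain a Lie algebra is familiar from the anisotropic oscillator \cite{LMW}. Our eigenvalue formula (\ref{charpoly}) is the sl(2) case of a theorem of Kostant \cite{Kos}. What we add is the resonance (\ref{res}), the symmetries it produces on the warped background, and the proof that there are no others.

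Section II describes the black hole in terms of the group SL(2,R). Section III constructs the hidden symmetry operators, classifies them and derives the conformal algebra. Section IV treats the periodic identification, the quasinormal modes and the conformal Killing tensors. Section V contains our conclusions.

\section{Self-dual warped AdS$_3$ black hole}

In this section we fix the notation. We set the AdS length to one and denote the TMG coupling by $\nu>0$. The solution of \cite{CN} has horizons at $x_+>x_-$, an angle $\phi\sim\phi+2\pi$ and a parameter $\alpha>0$. Its temperatures are $T_L=\alpha/2\pi$ and $T_R=(x_+-x_-)/4\pi$. In the coordinates
\begin{equation}
t=2\pi T_R\,\tau,\qquad u=2\pi T_L\,\phi,\qquad \cosh\rho=\frac{2x-x_+-x_-}{x_+-x_-},
\end{equation}
the exterior metric is
\begin{equation}
ds^2=\frac{1}{\nu^2+3}\left[-\sinh^2\!\rho\,dt^2+d\rho^2+\frac{4\nu^2}{\nu^2+3}(du+\cosh\rho\,dt)^2\right].
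\end{equation}

Introduce the vector fields
\begin{align}
p&=\partial_u, & E_\pm&=e^{\pm u}\left(\partial_\rho\pm\frac{\partial_t-\cosh\rho\,\partial_u}{\sinh\rho}\right),\\
H_0&=\partial_t, & H_\pm&=e^{\pm t}\left(\partial_\rho\pm\frac{\partial_u-\cosh\rho\,\partial_t}{\sinh\rho}\right),
\end{align}
and the functions
\begin{equation}
\xi_+=e^{\frac{u+t}2}\cosh\tfrac\rho2,\quad \eta_+=e^{\frac{t-u}2}\sinh\tfrac\rho2,\quad
\xi_-=e^{\frac{u-t}2}\sinh\tfrac\rho2,\quad \eta_-=e^{-\frac{u+t}2}\cosh\tfrac\rho2 .
\end{equation}
Since $\xi_+\eta_--\xi_-\eta_+=1$, these functions are the entries of an SL(2,R) matrix. They identify the exterior, with $\phi$ unwrapped, with an open subset of the group. For $\sigma=\pm$, differentiation gives
\begin{equation}\label{doublet}
E_+\eta_\sigma=\xi_\sigma,\quad E_-\xi_\sigma=\eta_\sigma,\quad E_+\xi_\sigma=E_-\eta_\sigma=0,\quad
p\,\xi_\sigma=\tfrac12\xi_\sigma,\quad p\,\eta_\sigma=-\tfrac12\eta_\sigma .
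\end{equation}
The $H$'s act in the same way on the index $\sigma$. Thus $H_\pm\xi_\mp=\xi_\pm$, $H_\pm\xi_\pm=0$ and $H_0\xi_\pm=\pm\frac12\xi_\pm$, and likewise for $\eta$. It follows that the two triples commute with each other, and that
\begin{equation}
[p,E_\pm]=\pm E_\pm,\quad [E_+,E_-]=2p,\qquad [H_0,H_\pm]=\pm H_\pm,\quad[H_+,H_-]=2H_0 .
\end{equation}
Each triple spans the tangent space at every point. They are related by
\begin{equation}\label{T}
T_{\sigma\sigma'}\equiv\xi_\sigma\xi_{\sigma'}E_--\eta_\sigma\eta_{\sigma'}E_+-(\xi_\sigma\eta_{\sigma'}+\xi_{\sigma'}\eta_\sigma)p,\qquad
T_{\pm\pm}=\pm H_\pm,\quad T_{+-}=-H_0,
\end{equation}
as one checks by acting on the four functions.

The Killing vectors are $H_0$, $H_\pm$, which generate SL(2,R)$_R$, and $p$. Up to normalization, $p$ and $E_\pm$ are the left generators of \cite{LLR}. All these fields extend to spacelike warped AdS$_3$, which is the universal cover of the group.

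\section{Hidden symmetry}

In this section we first write the wave operator in terms of $E_\pm$ and $p$. We then construct the hidden symmetry operators, prove that the list is complete, and extract a conformal algebra from it. We assume $\nu\neq1$ throughout.

\subsection{Scalar field perturbation}

The Klein-Gordon equation is $L\Phi=0$, where
\begin{equation}
L=\frac{\Box-m^2}{\nu^2+3}=\Delta-\lambda p^2-\mu,\qquad
\lambda=\frac{3(\nu^2-1)}{4\nu^2},\qquad \mu=\frac14+\frac{m^2}{\nu^2+3},
\end{equation}
and
\begin{align}
\Delta&=\partial_\rho^2+\coth\rho\,\partial_\rho-\frac{(\partial_t-\cosh\rho\,\partial_u)^2}{\sinh^2\rho}+\partial_u^2+\frac14\nonumber\\
&=E_+E_-+(p-\tfrac12)^2=E_-E_++(p+\tfrac12)^2 \label{cas}
\end{align}
is the SL(2,R) Casimir shifted by $1/4$. A mode $e^{-i\omega\tau+ik\phi}R(x)$ has the eigenvalues
\begin{equation}
p=z\equiv\frac{ik}{\alpha},\qquad H_0=\kappa\equiv-\frac{i\omega}{2\pi T_R},\qquad \Delta=\beta^2\equiv\mu+\lambda z^2 .
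\end{equation}
The approximation of \cite{LLR} drops the term $\lambda p^2$. If it is kept, then
\begin{equation}
[L,E_\pm]=-\lambda E_\pm(1\pm2p),
\end{equation}
so $E_\pm$ do not preserve the equation.

Let $U$ be any connected open subset of warped AdS$_3$. A \emph{symmetry operator} on $U$ is a linear differential operator $D$, of finite order and with smooth complex coefficients, such that $LD=D'L$ for some differential operator $D'$. Operators of the form $D''L$ vanish on solutions and are identified with zero. The resulting classes form an algebra $\mathcal S$. The order of a class is the lowest order of its representatives.

\subsection{Ladder operators}

Suppose that $\Delta\Phi=\beta^2\Phi$ and $p\Phi=z\Phi$, for the moment with $\beta$ and $z$ unrelated. We say that $\Phi$ has labels $(\beta,z)$, and we put
\begin{equation}
w=\beta+z+\tfrac12,\qquad y=\beta-z-\tfrac12 .
\end{equation}
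Then $E_\pm\Phi$ has labels $(\beta,z\pm1)$, and (\ref{cas}) gives
\begin{equation}\label{EE}
E_-E_+\Phi=wy\,\Phi,\qquad E_+E_-\Phi=(w-1)(y+1)\Phi .
\end{equation}
Define
\begin{equation}
A_\sigma=\eta_\sigma E_++w\,\xi_\sigma,\qquad B_\sigma=\xi_\sigma E_--(w-1)\,\eta_\sigma ,
\end{equation}
where $w$ is always evaluated on the labels of the function being acted upon. We omit $\sigma$ when it is fixed. From (\ref{doublet}) and (\ref{EE}),
\begin{align}
E_+A\Phi&=\big(\eta E_++(w+1)\xi\big)E_+\Phi=AE_+\Phi,\label{EA}\\
E_-A\Phi&=w\big[(y+1)\eta+\xi E_-\big]\Phi .\label{FA}
\end{align}
Applying (\ref{FA}) to $E_+\Phi$ gives $E_-E_+A\Phi=(w+1)y\,A\Phi$. We also have $pA\Phi=(z+\frac12)A\Phi$, and $(w+1)y+(z+1)^2=(\beta+\frac12)^2$. Hence $A\Phi$ has labels $(\beta+\frac12,z+\frac12)$.

The relations used here are invariant under the reflection
\begin{equation}\label{refl}
\xi\leftrightarrow\eta,\qquad E_+\leftrightarrow E_-,\qquad p\to-p,\qquad(\beta,z)\to(-\beta,-z),
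\end{equation}
which exchanges $A$ and $B$. Therefore $B\Phi$ has labels $(\beta-\frac12,z-\frac12)$, and $E_-B=BE_-$.

Now let $(\nu,m)$ be resonant, so that $\mu=0$ and $\lambda=r^2$. Functions with labels on the line $\beta=rz$ solve the wave equation, and we can combine the steps above so as to stay on this line. Since $\lambda<3/4$, we have $0<r<1$. Write
\begin{equation}
\frac{2r}{1+r}=\frac NK\quad\text{in lowest terms},\qquad n_0=K-\frac N2 .
\end{equation}
Then $0<N<K$ and $rn_0=N/2$. The products
\begin{equation}\label{Gdef}
G_{+,\sigma}=A_\sigma^NE_+^{K-N},\qquad G_{-,\sigma}=B_\sigma^NE_-^{K-N}
\end{equation}
shift $(\beta,z)$ by $\pm(N/2,n_0)$, so they preserve the line.

On this line every $w$ is a linear function of $z$, and $z$ can be replaced by $p$ standing on the right. So the products are differential operators:
\begin{equation}\label{G}
G_{+,\sigma}=\sum_{j=0}^N\binom Nj\xi_\sigma^{\,j}\eta_\sigma^{N-j}E_+^{K-j}\prod_{c=0}^{j-1}\Big((1+r)p+K-\tfrac12-c\Big),
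\end{equation}
and $G_{-,\sigma}$ is the image of this under (\ref{refl}). The expansion follows by induction on the number of factors $A$, using (\ref{doublet}) and $(N-j+1)\binom N{j-1}=j\binom Nj$.

The calculation used only the algebraic relations (\ref{doublet}) and (\ref{cas}). It therefore remains valid when $\Phi$ is the class of the identity operator modulo left multiples of $L$, with $z$ acting as right multiplication by $p$ and $\beta=rz$. In that setting it states that $LG_{\pm,\sigma}=G'_{\pm,\sigma}L$ for some operators $G'_{\pm,\sigma}$. So $G_{\pm,\sigma}$ are symmetry operators.

We abbreviate $G_\pm=G_{\pm,+}$. These satisfy
\begin{equation}\label{Gw}
[H_+,G_\pm]=0,\qquad[H_0,G_\pm]=\tfrac N2G_\pm,\qquad[p,G_\pm]=\pm n_0G_\pm .
\end{equation}
Each is the top component of an SL(2,R)$_R$ multiplet of spin $N/2$. For example, $K=2$ and $N=1$ give $r=1/3$, $\nu^2=27/23$, and the four operators
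\begin{equation}
\eta_\sigma E_+^2+\xi_\sigma E_+\big(\tfrac32+\tfrac43p\big),\qquad
\xi_\sigma E_-^2+\eta_\sigma E_-\big(\tfrac32-\tfrac43p\big).
\end{equation}
In general $\nu^2=3/(3-4r^2)$, so the resonant couplings are dense in $\nu>1$.

\subsection{All symmetry operators}

We now determine $\mathcal S$ for arbitrary $m$ and $\nu\neq1$. The argument has four steps.

\emph{Step 1: normal form.} Put $E_n=E_+^n$ for $n\ge0$ and $E_n=E_-^{|n|}$ for $n<0$. The principal symbol of $L$ is $E_+E_-+(1-\lambda)p^2$. By the Poincar\'e-Birkhoff-Witt theorem, every differential operator is therefore a unique combination of the monomials $E_np^cL^j$ with smooth functions as left coefficients. Its order is the largest value of $|n|+c+2j$ that occurs. Each class modulo left multiples of $L$ thus has a unique representative
\begin{equation}\label{nf}
D=\sum_{n,c}f_{n,c}\,E_np^c ,
\end{equation}
and this representative has the lowest order in the class.

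Write $e_n$ for the class of $E_n$, and $z$ for right multiplication by $p$. The latter is well defined because $[L,p]=0$. The classes then form the space $C^\infty(U)\otimes M$, where $M=\bigoplus_n\mathbb C[z]\,e_n$. Left multiplication by $p$ and $E_\pm$ acts on this space by the Leibniz rule, with
\begin{equation}\label{M}
p\,e_n=(z+n)e_n,\qquad
E_\pm e_n=\begin{cases}e_{n\pm1},&\pm n\ge0,\\ \big(\beta^2-(z+n\pm\frac12)^2\big)e_{n\pm1},&\pm n<0,\end{cases}
\end{equation}
and $\beta^2=\mu+\lambda z^2$. The algebra $\mathcal S$ is the kernel of left multiplication by $L$. Commutators with the $H$'s preserve $\mathcal S$ and act only on the coefficients $f_{n,c}$.

\emph{Step 2: reduction to finite matrices.} Let $D\in\mathcal S$ have order $d$. The leading part of $[L,D]=(D'-D)L$ says that the trace-free part of the symbol of $D$ is a conformal Killing tensor of rank $d$. This tensor is nonzero when $D$ is in the form (\ref{nf}).

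On a connected manifold of dimension at least three, the trace-free conformal Killing tensors of a given rank form a finite dimensional space, because their equation is of finite type \cite{BCEG}. Finite type is a property of the complexified symbol and does not depend on the signature. Hence the symmetries of order at most $d$ form a finite dimensional representation of SL(2,R)$_R$. It decomposes into multiplets of spin $s=0,\frac12,1,\dots$, and it suffices to find their highest weight vectors.

Each nonzero coefficient of such a vector is the highest weight vector of a spin $s$ multiplet of functions. The $H$'s span the tangent space, so the $2s+1$ functions of a multiplet obey a linear ordinary differential equation along any curve in $U$. They are thus fixed by their values at one point, and the possible highest weight functions form a space of dimension at most $2s+1$. This space is already filled by
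\begin{equation}
v_j=\xi_+^{s+j}\eta_+^{s-j},\qquad j=-s,\dots,s .
\end{equation}
By (\ref{doublet}), the $v_j$ also form a spin $s$ representation of $p$ and $E_\pm$.

We can finally separate the eigenvalues $n$ of $[p,\cdot\,]$, since this operation commutes with $L$. The problem is reduced to finding the kernel of $L$ on
\begin{equation}
W_{s,n}=\bigoplus_{j=-s}^s\mathbb C[z]\;v_j\otimes e_{n-j},\qquad n\in s+\mathbb Z .
\end{equation}
On this space $p=z+n$, and $L$ is a square matrix of size $2s+1$ with entries in $\mathbb C[z]$.

\emph{Step 3: eigenvalues.} Regard $\beta$ and $z$ in (\ref{M}) as independent variables. We claim that on $W_{s,n}$
\begin{equation}\label{charpoly}
\det(\zeta-\Delta)=\prod_{\delta=-s}^s\big(\zeta-(\beta+\delta)^2\big).
\end{equation}
Take $\beta=J+\frac12$ and $z\in J+\mathbb Z$, where $2J$ is an integer and $J\ge|z|+|n|+s$. Let $\psi$ be a vector of weight $z$ in the spin $J$ representation. The vectors $E_n\psi$ obey (\ref{M}). Moreover, the $v_j\otimes E_{n-j}\psi$ form a basis of the weight $z+n$ subspace in the product of spins $s$ and $J$. By the Clebsch-Gordan rule, this subspace contains one state of each spin $J+\delta$, on which $\Delta=(J+\delta+\frac12)^2$. So (\ref{charpoly}) holds at all these points $(\beta,z)$. They are Zariski dense and both sides are polynomials, which proves the claim.

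Now restore $\beta^2=\mu+\lambda z^2$. The eigenvalues of $L=\Delta-\lambda(z+n)^2-\mu$, as algebraic functions of $z$, are
\begin{equation}\label{eig}
\epsilon_\delta=2\delta\beta+\delta^2-\lambda n(2z+n),\qquad\delta=-s,\dots,s .
\end{equation}
Since $\lambda\ne0$, the function $\beta$ is not constant, and the $\epsilon_\delta$ are distinct. The kernel of $L$ therefore has dimension at most one over the field $\mathbb C(z)$. It is nonzero exactly when some $\epsilon_\delta$ vanishes identically.

For $\delta=0$ this means $n=0$, and then $s=l$ is an integer.

For $\delta\neq0$ it forces $\beta=rz+c_0$, with $r=\lambda n/\delta$ and $c_0$ constant. Squaring gives $r^2=\lambda$, $rc_0=0$ and $c_0^2=\mu$. Hence $\mu=0$ and $\delta=rn$, so $r$ is rational and $(\nu,m)$ is resonant. Changing the signs of $\beta$ and $\delta$ if necessary, we take $r>0$. The numbers $2\delta$ and $n+\delta$ are integers with ratio $N/K$, so they equal $\pm q(N,K)$ for an integer $q\geq1$. Since $s-|\delta|$ is a nonnegative integer $l$, we obtain
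\begin{equation}\label{list}
n=\pm qn_0,\qquad s=l+\tfrac12qN .
\end{equation}
The case $\delta=0$ is included in (\ref{list}) as $q=0$.

\emph{Step 4: the kernel.} By (\ref{T}), (\ref{G}) and (\ref{Gw}), the symmetry operator $H_+^lG_\pm^q$ lies in the space $W_{s,n}$ specified by (\ref{list}). Its order is at most $l+qK$. In its normal form, the coefficient of $e_{\pm(l+qK)}$ is the value of its symbol on the null covector $E_\pm=1$, $E_\mp=p=0$. This value is $(-1)^l\eta_+^{2s}$ for the upper sign and $\xi_+^{2s}$ for the lower sign. It is nonzero and independent of $z$.

Thus the order is exactly $l+qK$. Any other element of the kernel is a multiple of this one by a rational function of $z$. Comparing the coefficients of $e_{\pm(l+qK)}$ shows that this function is a polynomial, and multiplying by it raises the order by its degree. We have proved the following.

\medskip
\noindent\textbf{Theorem 1.} \emph{Let $\nu\ne1$, and let $U$ be any connected open subset of spacelike warped AdS$_3$. If $(\nu,m)$ is not resonant, $\mathcal S$ is generated by the Killing vectors. If it is resonant, $\mathcal S$ is generated by the Killing vectors and $G_\pm$, and is strictly larger. The symmetries of order at most $d$ have the basis}
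\begin{equation}\label{basis}
({\rm ad}\,H_-)^j\big(H_+^lG_\pm^q\big)\,p^c,\qquad l,q,c\ge0,\quad l+qK+c\le d,\quad 0\le j\le2l+qN .
\end{equation}
\emph{Here $q=0$ is counted once, and it is the only value allowed off resonance.}
\medskip

Counting the basis elements of order exactly $d$ gives
\begin{equation}
(d+1)^2+2\sum_{q=1}^{\lfloor d/K\rfloor}(d-qK+1)(d-qK+qN+1),
\end{equation}
where the sum is absent off resonance. In particular, the first hidden symmetries appear at order $K\geq2$.

Setting $s=0$ in (\ref{list}) forces $q=l=0$. So \emph{the only symmetry operators that commute with SL(2,R)$_R$ are the polynomials in $\partial_\phi$}. This holds for every mass and every $\nu\ne1$. No addition of finitely many higher derivative terms can turn the SL(2,R)$_L$ of \cite{LLR} into an exact symmetry commuting with SL(2,R)$_R$.

\subsection{SL(2,R)$\times$SL(2,R)}

At resonance an exact conformal algebra does exist, but neither of its factors is SL(2,R)$_R$. To construct it, let $\mathcal E(\beta,z,\kappa)$ be the space of functions on the unwrapped exterior with labels $(\beta,z)$ and $H_0=\kappa$. Form the abstract direct sum of these spaces over all labels with
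\begin{equation}\label{lattice}
\beta\pm z\in i\mathbb R+\mathbb Z,\qquad\beta\pm\kappa\in i\mathbb R+\mathbb Z .
\end{equation}
The operators $E_\pm$, $A_\sigma$ and $B_\sigma$ act on this sum. Let $\mathcal V$ be the part with $\beta=rz$. It consists of solutions of the wave equation, and it contains every mode with real $\omega$ and $k$.

By (\ref{lattice}), the real parts of $w$ and $y$ lie in $\mathbb Z+\frac12$. So we can divide by $w$, and $E_-$ is invertible by (\ref{EE}). Define
\begin{equation}
a_\sigma=A_\sigma\,w^{-1},\qquad b_\sigma=-\sigma B_{-\sigma}.
\end{equation}
Equations (\ref{EE}) and (\ref{FA}) give $E_-a_\sigma=a_\sigma E_-$, and we already know that $E_-$ commutes with $b_\sigma$.

Let $\varepsilon_{\sigma\sigma'}=\xi_{\sigma'}\eta_\sigma-\xi_\sigma\eta_{\sigma'}$, so that $\varepsilon_{-+}=-\varepsilon_{+-}=1$. Expanding with (\ref{doublet}) and (\ref{EE}), we find
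\begin{align}
A_{\sigma'}A_\sigma&=\eta_\sigma\eta_{\sigma'}E_+^2+(w+1)(\xi_\sigma\eta_{\sigma'}+\xi_{\sigma'}\eta_\sigma)E_++w(w+1)\xi_\sigma\xi_{\sigma'},\nonumber\\
B_{\sigma'}A_\sigma&=w\big[T_{\sigma\sigma'}+(\beta+\tfrac12)\varepsilon_{\sigma\sigma'}\big],\\
A_\sigma B_{\sigma'}&=(w-1)\big[T_{\sigma\sigma'}+(\beta-\tfrac12)\varepsilon_{\sigma\sigma'}\big],\nonumber
\end{align}
where the labels on the right are those of the initial function. The first line is symmetric in $\sigma$ and $\sigma'$. Hence the $a$'s commute with each other, and by (\ref{refl}) so do the $b$'s. The other two lines, together with (\ref{T}), give
\begin{equation}\label{osc}
[b_\sigma,a_{\sigma'}]=\delta_{\sigma\sigma'},\qquad b_\sigma a_\sigma=\beta+\sigma H_0+\tfrac12,\qquad b_\mp a_\pm=H_\pm .
\end{equation}
So we have two independent oscillators.

For the rest of this subsection, replace $(K,N)$ by $(2K,2)$ if $N=1$. By (\ref{EA}) and its reflection, this only replaces the operators (\ref{Gdef}) by their squares. We now have $N\ge2$. Define
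\begin{equation}\label{X}
X_0^\sigma=\frac{\beta+\sigma H_0}{N},\qquad
X_+^\sigma=a_\sigma^NE_-^{N-K}F(X_0^\sigma)^{-1},\qquad
X_-^\sigma=-b_\sigma^NE_-^{K-N},
\end{equation}
where $F(h)=N^2\prod_{j=1}^{N-2}(Nh+j+\frac12)$. By (\ref{lattice}), $F(X_0^\sigma)$ never vanishes. The operators $X^\sigma_\pm$ shift $(\beta,z)$ by $\pm(N/2,K-N/2)$, so they preserve $\mathcal V$.

With $h=X_0^\sigma$, Eq.~(\ref{osc}) gives $b_\sigma^Na_\sigma^N=\prod_{j=0}^{N-1}(Nh+j+\frac12)$. It gives the same expression with $h\to h-1$ for $a_\sigma^Nb_\sigma^N$. Hence
\begin{equation}
X_\mp^\sigma X_\pm^\sigma=-h(h\pm1)-\frac{2N-1}{4N^2},
\end{equation}
and therefore
\begin{equation}\label{sl2}
[X_0^\sigma,X_\pm^\sigma]=\pm X_\pm^\sigma,\qquad[X_+^\sigma,X_-^\sigma]=2X_0^\sigma .
\end{equation}
The copies $\sigma=+$ and $\sigma=-$ commute, because they are built from different oscillators and from $E_-$, which commutes with both.

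On $\mathcal V$, the generators can be written in terms of the differential operators (\ref{G}). Using (\ref{EE}),
\begin{equation}\label{XG}
X_0^\sigma=\frac{r\partial_u+\sigma\partial_t}{N},\qquad
X_+^\sigma=G_{+,\sigma}\,\frac1{P(p)F(X_0^\sigma)},\qquad
X_-^\sigma=-(-\sigma)^NG_{-,-\sigma},
\end{equation}
where
\begin{equation}
P(p)=\prod_{j=0}^{K-1}\Big((r+1)p+\tfrac12+j\Big)\prod_{j=0}^{K-N-1}\Big((r-1)p-\tfrac12-j\Big).
\end{equation}
Each generator is thus a differential operator multiplied by a finite, nonzero number that depends on the mode.

When $N=2$, the algebra is larger. The ten operators
\begin{equation}
a_\sigma a_{\sigma'}E_-^{2-K},\qquad b_\sigma b_{\sigma'}E_-^{K-2},\qquad a_\sigma b_{\sigma'}+b_{\sigma'}a_\sigma
\end{equation}
all preserve $\mathcal V$. Since $E_-$ commutes with the oscillators, they close on the algebra of oscillator bilinears, sp(4,R)$\,\simeq\,$so(3,2). By (\ref{osc}), this algebra contains all four Killing vectors. It occurs for $r=1/(K-1)$ with $K\ge3$.

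Generators of this kind that change $k$ cannot exist off resonance. Suppose that a differential operator $D$ maps all modes with $(\omega,k)$ in some open subset of $\mathbb R^2$ to solutions. Modulo left multiples of $L$, write $LD=P_0+P_1\partial_\rho$, where $P_0$ and $P_1$ contain only the derivatives $\partial_t$ and $\partial_u$. The radial function and its derivative can be chosen freely at any point. So $P_0$ and $P_1$ vanish for an open set of $(\omega,k)$, and hence identically. Thus $D\in\mathcal S$, and off resonance $D$ commutes with $p$ on solutions by Theorem 1. We summarize these results.

\medskip
\noindent\textbf{Theorem 2.} \emph{At every resonant $(\nu,m)$, the operators (\ref{XG}) generate an exact sl(2,R)$\,\oplus\,$sl(2,R) on the space $\mathcal V$ of solutions, which contains all modes with real $\omega$ and $k$. If $1/r$ is an integer, that is, for $\nu^2=\frac32,\frac{27}{23},\frac{12}{11},\dots$, this algebra extends to so(3,2). For nonresonant $(\nu,m)$ with $\nu\ne1$, a differential operator that maps an open set of modes to solutions cannot change their $k$, whatever mode-dependent normalization is used.}

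\section{Physical interpretation}

\subsection{Periodic identification}

The shift $\phi\to\phi+2\pi$ multiplies an operator with $[p,D]=nD$ by $e^{2\pi\alpha n}$. By Theorem 1, the symmetry operators that are single valued on the self-dual black hole are exactly those generated by its Killing vectors. The new operators are hidden in the sense of \cite{CMS}: they exist locally and are broken by the identification. Both factors of (\ref{sl2}) are broken, leaving U(1)$\times$U(1). This is the pattern found for Kerr, whereas the approximate algebra of \cite{LLR} has only one broken factor.

Theorem 1 is local, so it also covers the nonextremal spacelike stretched black holes. With a suitable choice of $H_0$, these are quotients along a vector proportional to $T_L'\,p+T_R'H_0$, where $T_L',T_R'>0$ are their temperatures \cite{ALPSS}. A basis element (\ref{basis}) has $H_0$ weight $s-j$. It survives the quotient if and only if
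\begin{equation}
\pm qn_0T_L'+(s-j)T_R'=0 .
\end{equation}
A solution with $q\neq0$ requires $T_L'/T_R'$ to be rational. If it is rational, choose $q$ even with $qn_0T_L'/T_R'$ an integer, and then take $l$ large. So these black holes have globally defined symmetry operators beyond those generated by the local Killing vectors exactly when $(\nu,m)$ is resonant and $T_L'/T_R'$ is rational.

\subsection{Quasinormal modes}

The retarded Green's function of the self-dual black hole has a right tower of poles in $\omega$. It also has a left tower at the imaginary momenta $k=-2\pi iT_L(l+\frac12+\beta)$, $l=0,1,\dots$ \cite{CN}. The algebraic method of \cite{LLR} gave only the right tower. At resonance the new operators generate the left one.

The function
\begin{equation}
\chi_{\beta,\kappa}=\eta_+^{\kappa-\beta-\frac12}\,\eta_-^{-\kappa-\beta-\frac12}
\end{equation}
is annihilated by $E_-$. It has labels $(\beta,\beta+\frac12)$ and $H_0=\kappa$. Its descendant $E_+^l\chi_{\beta,\kappa}$ has $z=\beta+\frac12+l$. By (\ref{doublet}), this descendant equals $\rho^{\kappa-z}$ times a power series in $\rho^2$ near the horizon, so it is ingoing. At infinity it is $O(x^{-\frac12-\beta})$. These are the boundary conditions for the left tower.

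Imposing $\beta=rz$ gives the solutions
\begin{equation}
\Psi_{l,\kappa}=E_+^l\chi_{\beta_l,\kappa},\qquad
\beta_l=\frac{r(l+\frac12)}{1-r},\qquad k_l=-2\pi iT_L\,\frac{l+\frac12}{1-r}.
\end{equation}
Using $\xi_+\eta_--\xi_-\eta_+=1$, one finds $A_+\chi_{\beta,\kappa}=(\kappa+\beta+\frac12)\chi_{\beta+\frac12,\kappa+\frac12}$. Together with (\ref{EA}), this yields
\begin{equation}
G_+\Psi_{l,\kappa}=\prod_{j=0}^{N-1}\big(\kappa+\beta_l+\tfrac12+j\big)\;\Psi_{l+K-N,\;\kappa+N/2}.
\end{equation}
Also, $G_-\Psi_{l,\kappa}=0$ for $l<K-N$, because $E_-^{l+1}E_+^l\chi_{\beta,\kappa}=0$. For generic $\kappa$, the left tower therefore consists of $K-N$ ladders of $G_+$, each starting from a mode annihilated by $G_-$. For $\nu^2=3/2$ and $\nu^2=27/23$ there is a single ladder.

\subsection{Conformal Killing tensors}

We finally consider the classical counterpart of Theorem 1. A conformal Killing tensor is a polynomial in the momenta that is conserved along null geodesics. Modulo the metric, such polynomials have the normal form (\ref{nf}), with $e_nz^c$ of degree $|n|+c$. The conservation law says that their Poisson bracket with the symbol of $L$ vanishes modulo that symbol. Step 2 applies unchanged, so we need the kernel of this bracket on $W_{s,n}$. Let $L_0$ be its matrix.

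The bracket is the leading part of the commutator with $L$. The entry of $L$ that takes $v_j\otimes e_{n-j}$ to $v_{j'}\otimes e_{n-j'}$ has degree at most $1+|n-j|-|n-j'|$ in $z$, and the terms of exactly this degree form $L_0$. The offsets $|n-j|-|n-j'|$ cancel in a determinant. Hence $\det(\zeta-L_0)$ is the part of $\det(\zeta-L)$ of total degree $2s+1$ in $(\zeta,z)$. From (\ref{eig}),
\begin{equation}
\det(\zeta-L_0)=\prod_{\delta=-s}^s\Big(\zeta-2\sqrt\lambda\,z\big(\delta-\sqrt\lambda\,n\big)\Big).
\end{equation}
The roots are distinct, and one of them vanishes exactly when $\delta=\sqrt\lambda\,n$. This gives the same list of $(s,n)$ as Step 3 with $\mu=0$. Step 4 then applies to the principal symbols, and we obtain our last result.

\medskip
\noindent\textbf{Theorem 3.} \emph{Let $\nu\neq1$. Modulo the metric, the local conformal Killing tensors of spacelike warped AdS$_3$ are the principal symbols of the symmetry operators at $m^2=-(\nu^2+3)/4$. If $\sqrt\lambda$ is not rational, they are all polynomials in the Killing vectors. If $\sqrt\lambda=r$ is rational, the additional generators are the two spin $N/2$ multiplets of rank $K$ containing}
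\begin{equation}\label{ckt}
E_+^{K-N}\big(\eta_+E_++(1+r)\xi_+p\big)^N,\qquad E_-^{K-N}\big(\xi_+E_--(1+r)\eta_+p\big)^N .
\end{equation}

\medskip
The tensors (\ref{ckt}) are irreducible. They carry charge $\pm n_0$ under $p$, while all conformal Killing tensors of rank below $K$ are neutral. Taking $N=1$ shows that every rank $K\ge2$ occurs for some $\nu$. Spacetimes with irreducible Killing tensors of higher rank were obtained earlier by a different method \cite{GHKW}.

By Theorem 1, the tensors (\ref{ckt}) extend to symmetry operators at one mass only. This is not the conformally coupled mass, which is $R/8=-3/4$. They are thus examples, of arbitrarily high rank, of the obstruction to quantization studied at rank two in \cite{MRS}.

The number $r$ also has a geometric meaning. The photon ring has $|du/dt|=\sqrt\lambda$, and its Lyapunov exponent with respect to $t$ equals one \cite{KLS}. Hidden symmetries can appear precisely when these two rates are commensurate.

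\section{Conclusion}

We have determined all differential symmetry operators of a massive scalar field on the self-dual warped AdS$_3$ black hole for $\nu\ne1$. Off resonance they are generated by the isometries, so the hidden conformal symmetry is only approximate. On the resonant set (\ref{res}) there are exact hidden symmetries of order $K$. They give an SL(2,R)$\times$SL(2,R) algebra at all frequencies and angular momenta, they generate the left tower of quasinormal modes, and their symbols are irreducible conformal Killing tensors.

The scope of these results should be kept in mind. The resonant mass is the Breitenlohner-Freedman bound of the $k=0$ modes. At this mass $\beta$ is imaginary for every real $k\neq0$, as it is at large $k$ for any mass when $\nu>1$. The conformal algebra acts on solutions without a boundary condition at infinity, and its generators shift $\omega$ and $k$ by imaginary amounts, like those of \cite{CMS,LLR}. We have not derived a central charge or an entropy formula from it. Since the equations for spinor and vector fields also reduce to Casimir operators \cite{CGSZ}, it would be natural to look for similar resonances there.

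\begin{thebibliography}{99}

\bibitem{DJT} S. Deser, R. Jackiw and S. Templeton, Ann. Phys. {\bf 140}, 372 (1982).

\bibitem{MCL} K. A. Moussa, G. Cl\'ement and C. Leygnac, Class. Quant. Grav. {\bf 20}, L277 (2003).

\bibitem{ALPSS} D. Anninos, W. Li, M. Padi, W. Song and A. Strominger, JHEP {\bf 03}, 130 (2009), arXiv:0807.3040.

\bibitem{CMS} A. Castro, A. Maloney and A. Strominger, Phys. Rev. D {\bf 82}, 024008 (2010), arXiv:1004.0996.

\bibitem{Far} R. Fareghbal, Phys. Lett. B {\bf 694}, 138 (2010).

\bibitem{CN} B. Chen and B. Ning, Phys. Rev. D {\bf 82}, 124027 (2010), arXiv:1005.4175.

\bibitem{LLR} R. Li, M.-F. Li and J.-R. Ren, arXiv:1007.1357.

\bibitem{CL} B. Chen and J. Long, Phys. Rev. D {\bf 82}, 126013 (2010), arXiv:1009.1010.

\bibitem{CGSZ} Y. Chen, W. Guo, K. Shi and H. Zhang, arXiv:2303.11714.

\bibitem{KLS} D. Kapec, A. Lupsasca and A. Strominger, Class. Quant. Grav. {\bf 40}, 095006 (2023), arXiv:2211.01674.

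\bibitem{CHH} B. Chen, Y. Hou and Z. Hu, arXiv:2212.02958.

\bibitem{East} M. Eastwood, Ann. Math. {\bf 161}, 1645 (2005), arXiv:hep-th/0206233.

\bibitem{CHK} V. Cardoso, T. Houri and M. Kimura, arXiv:1706.07339.

\bibitem{KK} T. Katagiri and M. Kimura, arXiv:2205.15610.

\bibitem{Sch} J. Schwinger, \emph{On Angular Momentum}, U.S. Atomic Energy Commission report NYO-3071 (1952).

\bibitem{MPW} W. Miller Jr., S. Post and P. Winternitz, J. Phys. A {\bf 46}, 423001 (2013), arXiv:1309.2694.

\bibitem{LMW} J. D. Louck, M. Moshinsky and K. B. Wolf, J. Math. Phys. {\bf 14}, 692 (1973).

\bibitem{Kos} B. Kostant, J. Funct. Anal. {\bf 20}, 257 (1975).

\bibitem{BCEG} T. Branson, A. \v{C}ap, M. Eastwood and A. R. Gover, Int. J. Math. {\bf 17}, 641 (2006).

\bibitem{GHKW} G. W. Gibbons, T. Houri, D. Kubiz\v{n}\'ak and C. M. Warnick, arXiv:1103.5366.

\bibitem{MRS} J.-P. Michel, F. Radoux and J. \v{S}ilhan, SIGMA {\bf 10}, 016 (2014).

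\end{thebibliography}

\end{document}
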